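\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title{\bf\Large On general pp wave limits of $\eta$ deformed superstrings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Penrose limit of the $\eta$ deformed $AdS_5\times S^5$ superstring along an arbitrary null geodesic with non zero velocity on the sphere. Each of these plane waves solves the standard type IIB equations. Although the generic wave is time dependent, we integrate the equations for its eight bosonic and eight fermionic light cone fields by quadratures, for all but finitely many wave numbers. We then prove that the modes on the sphere have a sharp instability threshold, which vanishes only for the three single spin circles. For geodesics of constant radii we obtain in closed form the bosonic spectrum with all five spins, and the fermionic spectrum with three spins on the sphere. In the latter case the string has an exponentially growing oscillator precisely when $2\kappa^2(E^2-J_1^2-J_2^2-J_3^2)>1$.
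\end{abstract}

\section{Overview and Motivation}

Plane waves are among the few backgrounds with RR flux in which the superstring can be quantized exactly. The best known one is seen by a fast string on a great circle of $S^5$ in $AdS_5\times S^5$, and its spectrum extends the AdS/CFT dictionary to excited strings \cite{Metsaev,BMN}. In that background all great circles are related by isometries. Once the isometries are broken, different light rays give different plane waves, and each wave describes its own sector of large charges.

The $\eta$ deformation \cite{DMV} preserves integrability and breaks the bosonic isometries to $U(1)^6$. The corresponding ABF background \cite{ABF1,ABF2} solves only a generalized form of the type IIB equations \cite{AFHRT}, while a unimodular choice of the $R$ matrix supports the same metric and $B$ field by a true supergravity solution \cite{BW,HS}. Roychowdhury \cite{Roy} analysed the pp wave limit along the BMN geodesic, which carries a single angular momentum. He found that the limit solves the standard equations, and that the bosonic spectrum is that of \cite{BMN} with a rescaled mass. The solution of \cite{HS} has the same limit. The geodesic flow on the deformed sphere is known to be integrable \cite{AM,AHM}, and rigid strings on it have been studied in \cite{AM,AHM,HN}. As far as we know, strings on the plane waves of the other geodesics have not been solved. We do so here, for every null geodesic whose speed $\mu$ on the sphere is non zero.

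In Section 2 we construct these waves and show that all of them are type IIB solutions. In Section 3 we solve the light cone equations, fermions included. The solution uses only the bosonic Lax connection of the geodesic, so it applies equally to the backgrounds of \cite{ABF2} and \cite{HS}.

In Section 4 we show that the BMN wave is exceptional. Every geodesic has two conserved quantities $m_1\ge m_2\ge0$ with
\begin{equation}
m_1^2+m_2^2=\kappa^2\big(\mu^2-J_1^2-J_2^2-J_3^2\big),\qquad \kappa=\frac{2\eta}{1-\eta^2}.\label{msum}
\end{equation}
The string modes on the sphere are bounded for wave numbers above $m_1+m_2$, and grow exponentially just below this value. The threshold vanishes only for the three single spin circles.

In Section 5 we turn to the geodesics of constant radii. On the sphere they are given by
\begin{equation}
J_i=\frac{\nu}{\kappa}\sin\alpha_i,\qquad \alpha_1+\alpha_2+\alpha_3=\arctan\kappa .
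\end{equation}
We find their frequencies in closed form and determine the whole unstable band. Section 6 contains our conclusions.

Several ideas are taken from earlier work. Fluctuation frequencies are read off from the spectral curve in \cite{GV,Vicedo}, and this has been applied to a point like string in a Jordanian deformation in \cite{BDNW}. Our argument adds a proof that the modes obtained in this way are complete. Linear invariants were used to solve plane wave models in \cite{BO}. A relation between deformed geodesics and undeformed extended strings is known for TsT deformations \cite{FRT}. A similar relation appears here, and our bosonic characteristic polynomial turns out to be that of the three spin circular string \cite{FT} at non integer winding.

\section{Plane waves of $(AdS_5\times S^5)_\eta$}

We first recall the background and then take its limit along a general geodesic. We set the radius $L$ to one, measure charges in units of $L^2/\alpha'$, and write
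\begin{equation}
\kappa=\tan\beta>0,\qquad c=\sqrt{1+\kappa^2}=\frac{1+\eta^2}{1-\eta^2}.
\end{equation}

\subsection{The supergravity background}

Up to a closed term in $B$, the deformed sphere is \cite{ABF1}
\begin{gather}
ds^2=\frac{dr^2}{(1-r^2)(1+\kappa^2r^2)}+\frac{r^2d\xi^2}{1+\kappa^2r^4\sin^2\xi}+\sum_{i=1}^3G_i\,d\phi_i^2,\nonumber\\
G_1=\frac{r^2\cos^2\xi}{1+\kappa^2r^4\sin^2\xi},\qquad G_2=r^2\sin^2\xi,\qquad G_3=\frac{1-r^2}{1+\kappa^2r^2},\label{metric}\\
B=-\frac{\kappa}{2}\,\frac{r^4\sin2\xi}{1+\kappa^2r^4\sin^2\xi}\,d\phi_1\wedge d\xi .\nonumber
\end{gather}
The deformed $AdS_5$ follows from $r^2\to-\varrho^2$, $\phi_3\to t$ and an overall change of sign, with $\varrho<1/\kappa$. We denote the charges on the sphere by $J_1,J_2,J_3$ and their $AdS_5$ counterparts by $S_1,S_2,E$. The generalized Einstein equation reads \cite{AFHRT}
\begin{equation}
R_{mn}-\tfrac14H_{mkl}H_n{}^{kl}-\mathcal T_{mn}+D_mX_n+D_nX_m=0.\label{einstein}
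\end{equation}
Here $\mathcal T$ is the usual stress tensor of the RR couplings $\mathcal F_p$, and $X$ is a one form which equals $d\Phi$ in standard supergravity.

\subsection{The pp wave background}

\subsubsection{Formal construction}

A null geodesic $\gamma(\tau)$ consists of a geodesic on the sphere, with squared speed $\mu^2$, and one in $AdS_5$, with squared speed $-\mu^2$. We assume $\mu>0$ throughout and put $\hat\mu=c\mu$. Since $E^2(1-\kappa^2\varrho^2)\ge\mu^2(1+\varrho^2)$, such a geodesic never approaches the singularity at $\varrho=1/\kappa$. Let $e_a$, $a=1,\dots,8$, be a parallel orthonormal frame orthogonal to the velocities in both factors. The Penrose limit is \cite{Guven,BFW}
\begin{gather}
ds^2=2\,du\,dv-R(e_a,\dot\gamma,e_b,\dot\gamma)\,x^ax^b\,du^2+dx^adx^a,\nonumber\\
H\to du\wedge(\iota_{\dot\gamma}H)_\perp,\qquad \mathcal F_p\to du\wedge(\iota_{\dot\gamma}\mathcal F_p)_\perp,\label{wave}
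\end{gather}
where all coefficients are evaluated at $\gamma(u)$ and $\perp$ keeps the components along the $e_a$.

The light cone action on (\ref{wave}) is the quadratic part of the Green--Schwarz action about the point like string $\gamma(\tau)$. Indeed, in conformal gauge a bosonic fluctuation $Y$ obeys
\begin{equation}
\nabla_\tau^2Y-\partial_\sigma^2Y+R(Y,\dot\gamma)\dot\gamma+H(\,\cdot\,,\dot\gamma,\partial_\sigma Y)=0.\label{jacobi}
\end{equation}
The components along the two velocities are free and massless, and the other eight obey the light cone equations of (\ref{wave}). In the light cone gauge for kappa symmetry, the quadratic fermionic action contains only the flux components kept in (\ref{wave}).

We take $u=\tau$ and $\sigma\sim\sigma+2\pi$. The light cone momentum $p^+$ is then carried by the normalization of $\dot\gamma$, and rescaling it rescales all charges by a common factor. Let $\mathcal V_k$ be the complex space of physical solutions proportional to $e^{ik\sigma}$. For a closed string $k$ is an integer, but we allow it to be real. The space $\mathcal V_k$ splits into a sphere sector, an $AdS_5$ sector and a fermionic sector, of dimensions $8$, $8$ and $16$.

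\subsubsection{Remarks on type IIB solutions}

Complete (\ref{wave}) by a dilaton $\Phi(u)$. The one form $du$ is null and parallel, and each flux is $du$ times a transverse form that depends only on $u$. Self duality of $\mathcal F_5$ is inherited from the background. Every term in the remaining type IIB equations and Bianchi identities vanishes, except in the $uu$ component of the Einstein equation,
\begin{equation}
R_{uu}-\tfrac14H_{ukl}H_u{}^{kl}-\mathcal T_{uu}+2\Phi''=0.\label{uu}
\end{equation}
Now contract (\ref{einstein}) twice with $\dot\gamma$. The flux terms are squares of forms annihilated by $\iota_{\dot\gamma}$, so only their transverse parts contribute. The first three terms therefore agree with those of (\ref{uu}), and the last two give $2\frac{d}{du}X(\dot\gamma)$. Hence \emph{every plane wave (\ref{wave}) solves the standard type IIB equations, with}
\begin{equation}
\Phi(u)=\int^uX(\dot\gamma)\,du .
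\end{equation}
For the ABF background $X$ is given in eqs.~(2.5) and (2.9) of \cite{AFHRT}. The argument applies to any solution of the generalized equations.\footnote{That symmetric pp waves can solve both sets of equations was observed in \cite{Wulff}. Limits in which the deformation parameter is scaled as well are discussed in \cite{Sakamoto}. Here $\kappa$ is fixed.}

\section{Light cone dynamics}

We now integrate the mode equations. The method is to describe a fluctuation by the change that it produces in the Lax connection.

\subsection{The Lax connection}

Let $g\in PSU(2,2|4)$, and let $P_s$ project on the grade $s$ of the superalgebra $\mathfrak g$. The operator $R$ is skew and obeys the non split modified Yang--Baxter equation. It vanishes on the compact Cartan subalgebra and equals $\mp i$ on positive and negative roots. We allow any ordering of the roots that restricts to the bosonic $R$ matrix of \cite{ABF1}, which covers both \cite{ABF2} and \cite{HS}. With $\partial_\pm=\partial_\tau\pm\partial_\sigma$ and $R_g=\Ad_g^{-1}R\Ad_g$, the currents $A_\pm=A_\tau\pm A_\sigma$ are defined by
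\begin{equation}
g^{-1}\partial_\pm g=A_\pm\pm\eta R_g\Pi_\pm,\qquad
\Pi_\pm=\Big(\frac{2P_2}{1-\eta^2}\pm(P_3-P_1)\Big)A_\pm .\label{currents}
\end{equation}
We assume that these equations can be solved for $A_\pm$ along $\gamma$, as is needed to define the action there. The equations of motion imply that
\begin{equation}
L_\pm=A_\pm^{(0)}+c\,y^{\pm2}A_\pm^{(2)}+\sqrt{1+\eta^2}\,\big(yA_\pm^{(3)}+y^{-1}A_\pm^{(1)}\big)\label{lax}
\end{equation}
is flat for all $y\ne0$ \cite{DMV}, and the action is of Green--Schwarz form \cite{BW}.

On the geodesic we put $z=y^2=e^\theta$ and $j_\pm=j_\tau\pm j_\sigma=A_\pm^{(0)}+cA_\pm^{(2)}$. Then
\begin{align}
L_\sigma&=j_\sigma^{(0)}+\cosh\theta\,j_\sigma^{(2)}+\sinh\theta\,j_\tau^{(2)},\nonumber\\
L_\tau&=j_\tau^{(0)}+\cosh\theta\,j_\tau^{(2)}+\sinh\theta\,j_\sigma^{(2)},\label{laxgeo}
\end{align}
and $\dot L_\sigma=-[L_\tau,L_\sigma]$. The vectors $j_\pm^{(2)}$ have squared length $\hat\mu^2$ on the sphere and $-\hat\mu^2$ in $AdS_5$. Note that $j_\sigma$ need not vanish, although the string is point like.

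The point $z=e^{i\beta}$ is special \cite{DMV0}. There $cz^{\pm1}=1\pm i\kappa$, and (\ref{currents}) gives
\begin{equation}
\Ad_gL_\pm=\dot gg^{-1}\mp\kappa(R-i)\Ad_gA_\pm^{(2)}.\label{special}
\end{equation}
The image of $R-i$ lies in a Borel subalgebra. On the sphere, the Cartan part of the momentum $\Ad_gA_\tau^{(2)}$ is $\sum J_iH_i$, where $H_i$ generates shifts of $\phi_i$. Thus $\Ad_gL_\sigma$ is triangular at $z=e^{\pm i\beta}$, with diagonal part $\pm i\kappa\sum J_iH_i$. The same holds in $AdS_5$ with $S_1,S_2,E$.

\subsection{Construction of the modes}

For a solution proportional to $e^{ik\sigma}$, linearized flatness reads
\begin{equation}
\partial_\tau\delta L_\sigma+[L_\tau,\delta L_\sigma]=D_k\,\delta L_\tau,\qquad D_k=ik+\ad L_\sigma .\label{lin}
\end{equation}
Let $\tilde{\mathfrak g}=\bigoplus_{s\in\mathbb Z}y^s\mathfrak g^{(-s)}$ be the complex space of graded Laurent polynomials, and define
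\begin{equation}
\mathcal C_k(\tau)=\tilde{\mathfrak g}/D_k\tilde{\mathfrak g}.
\end{equation}
This space splits into three sectors, built on $\mathfrak{so}(6)$, $\mathfrak{so}(2,4)$ and the odd part of $\mathfrak g$. Since $D_k$ commutes with $\partial_\tau+\ad L_\tau$, the class $[\delta L_\sigma]\in\mathcal C_k$ obeys a closed linear equation. We show in four steps that this class determines the physical fluctuation.

\emph{(i) The dimension of $\mathcal C_k$.} The operators $\ad j_\pm^{(2)}$ are diagonalizable, with eigenvalues $0,\pm i\hat\mu$. Their rank in the three sectors is $\ell=8,8,16$. Let $\pi_\pm$ project on their kernels along their images. We call $k$ \emph{resonant} if $k=0$, or if one of the operators $\pi_\pm(ik+\ad j_\sigma^{(0)})$ is singular on the corresponding kernel. There are finitely many resonant values.

In each sector $\det D_k$ is a conserved Laurent polynomial in $z^2$, because $z\to-z$ acts by the grading automorphism. Its extreme terms are $z^{\pm\ell}$ times non zero multiples of the determinants of these two operators. Resonance is therefore independent of $\tau$. For non resonant $k$, $\det D_k$ has exactly $\ell$ non zero roots in $z^2$, counted with multiplicity. Since $\tilde{\mathfrak g}$ is a free module over $\mathbb C[z^2,z^{-2}]$, the sectors of $\mathcal C_k$ have dimensions $8$, $8$ and $16$.

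\emph{(ii) Every class has a representative with degrees between $-2$ and $2$.} Consider a term $y^s\psi$ with $s\ge3$. Since $k$ is not resonant, we can solve
\begin{equation}
(ik+\ad j_\sigma^{(0)})\varphi+\tfrac12[j_+^{(2)},\varphi']=\psi,\qquad [j_+^{(2)},\varphi]=0.
\end{equation}
Applying $\pi_+$ fixes $\varphi$, and the remainder lies in the image of $\ad j_+^{(2)}$. Then $D_k(y^s\varphi+y^{s-2}\varphi')$ equals $y^s\psi$ plus terms of degrees $s-2$ and $s-4\ge-1$. Iteration removes all degrees above $2$. Degrees below $-2$ are removed in the same way.

\emph{(iii) Every such representative comes from a solution.} Put $\Pi=\frac12(\Pi_++\Pi_-)$, so that $g^{-1}\partial_\sigma g=A_\sigma+\eta R_g\Pi$. Varying this with $\delta g=g\epsilon$ gives
\begin{equation}
\delta A_\sigma+\eta R_g\,\delta\Pi=(ik-\eta\mathcal N)\epsilon,\qquad \mathcal N=\ad(R_g\Pi)-R_g\ad\Pi .\label{vary}
\end{equation}
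The operator $\mathcal N$ has real spectrum. To see this, put $M=\Ad_g\Pi$. The transpose of $-\mathcal N$ is conjugate to $Z\mapsto[M,Z]_R=[RM,Z]+[M,RZ]$. The Yang--Baxter equation states that
\begin{equation}
(R\pm i)[M,Z]_R=[(R\pm i)M,(R\pm i)Z],
\end{equation}
and $Z\mapsto((R+i)Z,(R-i)Z)$ is injective. So every eigenvalue of $[M,\cdot\,]_R$ is an eigenvalue of one of the operators $\ad((R\pm i)M)$. These are triangular, and their diagonal entries are $\pm i$ times roots evaluated on a compact Cartan element, or zero. All of them are real.

It follows that $ik-\eta\mathcal N$ is invertible for every real $k\ne0$. In the even sectors, a representative of degrees $-2,0,2$ amounts to a choice of $\delta A_\sigma$ and $\delta A_\tau^{(2)}$. Equation (\ref{vary}) then determines $\epsilon$, and $(\epsilon,\delta A_\tau^{(2)})$ are Cauchy data for the position and momentum. In the odd sector, a representative amounts to a choice of $\delta A_\sigma$, and $\delta\Pi=(P_3-P_1)\delta A_\sigma$. Again (\ref{vary}) determines $\epsilon$. Any value of the odd $\epsilon$ extends to a solution, since a kappa transformation brings it to light cone gauge.

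\emph{(iv) Unphysical solutions have zero class.} A grade zero gauge transformation gives $\delta L_\sigma=D_k\epsilon$. The longitudinal solutions of (\ref{jacobi}) are conformal reparametrizations of one of the two factors. For such a reparametrization, with vector field $\zeta$, flatness gives $\delta L_\sigma=D_k(\iota_\zeta L)$. Finally, the parameter of a kappa transformation has arbitrary time dependence. Write it as a sum of two pieces, each vanishing on some time interval. The class of each piece is zero at one time, and so by (\ref{lin}) it is zero at all times.

By (ii)--(iv), the class defines a surjection from $\mathcal V_k$ to $\mathcal C_k(\tau)$. By (i) the dimensions agree. We conclude that \emph{for non resonant $k$, the map $\delta g\mapsto[\delta L_\sigma(\tau)]$ is an isomorphism $\mathcal V_k\to\mathcal C_k(\tau)$, in each sector and at each time.}

\subsection{Light cone quantization}

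The general solution of the light cone equations is now
\begin{equation}
[\delta L_\sigma(\tau)]=[\Psi\,\delta L_\sigma(0)\,\Psi^{-1}],\qquad \dot\Psi=-L_\tau\Psi,\qquad \Psi(0)=1.\label{solution}
\end{equation}
Only the values of $\Psi$ at the roots of $\det D_k$ are needed, together with its $z$ derivatives at multiple roots.

Regard $L_\sigma$ as a pair of $4\times4$ matrices. Suppose that the eigenvalues in each block are distinct, and let $\psi_a$ and $\tilde\psi_a$ be dual bases of right and left eigenvectors. They are algebraic functions of the position and velocity of the geodesic. Since $\Psi$ preserves eigenspaces,
\begin{equation}
\Psi(\tau)=\sum_a\exp\Big(-\int_0^\tau\tilde\psi_a(\partial_\tau+L_\tau)\psi_a\,d\tau'\Big)\,\psi_a(\tau)\,\tilde\psi_a(0).\label{quad}
\end{equation}
At $z=e^{i\beta}$ the differences of eigenvalues on the sphere are $\kappa(\pm J_i\pm J_j)$. So (\ref{quad}) holds for all but finitely many $z$ whenever the $J_i^2$ are distinct and so are $S_1^2,S_2^2,E^2$. The remaining values of $z$, and the remaining geodesics, are limits of this formula, because $\Psi$ depends continuously on both. \emph{Given the geodesic, all non resonant modes are thus obtained by quadratures.}

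At a simple root $z_a$, let $\Phi_a=\Psi\Phi_a(0)\Psi^{-1}$ span the kernel of $D_{-k}(z_a)$. Then
\begin{equation}
\mathfrak a_{k,a}=\oint d\sigma\,e^{-ik\sigma}\operatorname{Str}\big(\Phi_a\,\delta L_\sigma(z_a)\big)
\end{equation}
is conserved by (\ref{lin}). When the roots are simple, these $16+16$ invariants form a complete set. The light cone Hamiltonian is quadratic, so they also solve the Heisenberg equations, and they replace the oscillators of the BMN wave. Resonant values scale with $p^+$. For a given path, therefore, no integer $k\neq0$ is resonant unless $p^+$ lies in a countable set.

The space $\mathcal C_k$ and its evolution involve only the bosonic connection (\ref{laxgeo}). The fermionic mode equations for two orderings of the roots are therefore related by an invertible linear map, which depends only on $k$ and on the instantaneous position and velocity. This parallels the equality of Bethe equations found in \cite{SS}.

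\section{Stability of the string modes}

In this Section we decide which modes on the sphere remain bounded. The motion in $AdS_5$ is arbitrary, since the two bosonic sectors decouple. We use the vector representation of $\mathfrak{so}(6)$, in which grade zero annihilates a unit vector $\bx$ and $j^{(2)}=\bx\wedge j\bx$.

\subsection{The spectral curve}

Only the $\bx$ row and column of $L_\sigma$ depend on $z$. Hence
\begin{equation}
F=\det(\lambda-L_\sigma)=Q_+z^2+Q_0+Q_-z^{-2},\qquad Q_+=\tfrac14\hat\mu^2(\lambda^2+n_1^2)(\lambda^2+n_2^2).
\end{equation}
Here $\pm in_1,\pm in_2$, with $n_1\ge n_2\ge0$, are the eigenvalues of the compression of $j_\sigma$ to the four plane orthogonal to $\bx$ and $j_+\bx$. The coefficient $Q_-$ is built in the same way from $j_-$. At both points $z=e^{\pm i\beta}$ we know that $F=\prod(\lambda^2-\kappa^2J_i^2)$. As $\sin2\beta\ne0$, this forces $Q_+=Q_-$, and so
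\begin{equation}
F=\prod_{i=1}^3(\lambda^2-\kappa^2J_i^2)+\hat\mu^2(\sinh^2\theta+\sin^2\beta)(\lambda^2+n_1^2)(\lambda^2+n_2^2).\label{curve}
\end{equation}
The resonant values of this sector are $0$ and $\pm n_1\pm n_2$.

The Pfaffian of $L_\sigma$ is a real linear combination of $z$ and $z^{-1}$, and it is purely imaginary at $z=e^{i\beta}$. It is therefore proportional to $\sinh\theta$. Thus $j_\sigma=L_\sigma|_{\theta=0}$ has eigenvalues $\pm im_1,\pm im_2,0,0$, with $m_1\ge m_2\ge0$. Cauchy interlacing gives $n_i\le m_i$, and the coefficient of $\lambda^4$ in (\ref{curve}) gives (\ref{msum}). We define
\begin{equation}
k_c=m_1+m_2 .
\end{equation}

We have $\mu^2=|A_\tau^{(2)}|^2+|A_\sigma^{(2)}|^2\ge\sum J_i^2$, and equality requires the rank two matrix $\Ad_gA_\tau^{(2)}$ to lie in the Cartan subalgebra. It is then a multiple of one $H_i$, and the geodesic is the circle in the plane of $H_i$. Conversely, on these three circles $R$ annihilates the momentum, so $j_\sigma=0$. The Lax connection is then the undeformed one with $\mu\to\hat\mu$, and we recover the spectrum $\sqrt{k^2+\hat\mu^2}$ of \cite{Roy}. For all other geodesics $k_c>0$.

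\subsection{Above the threshold}

By complex conjugation we may take $k>0$. For real $\theta$ the operator $h(\theta)=i\ad L_\sigma$ is Hermitian, and $D_k=i(k-h)$. The largest eigenvalue of $h(0)$ is $k_c$.

Let $k>k_c$. Then $k$ is not resonant in this sector, since $n_1+n_2\le k_c$. At $\theta=0$ all eigenvalues of $h$ lie below $k$, while four of them tend to $+\infty$ at each end of the real axis. So the kernels of $D_k$ at real $\theta$ have total dimension at least eight. But $\det D_k$ has only eight roots in $z^2=e^{2\theta}$, and the dimension of a kernel is at most the order of the root. Hence all roots occur at real points $\theta_a$, and $\mathcal C_k$ is isomorphic to the direct sum of the kernels.

Let $\Xi_a$ be the orthogonal projection of $\delta L_\sigma(\theta_a)$ on the kernel. By (\ref{lin}) it obeys $\dot\Xi_a=-[L_\tau,\Xi_a]$. Since $L_\tau(\theta_a)$ is real and antisymmetric, $\sum|\Xi_a|^2$ is conserved. By Section 3.2 it is a positive definite form on the physical Cauchy data.

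This form varies continuously over the compact invariant set $\Sigma$ of all positions and velocities on the sphere with the given $F$. It is therefore uniformly equivalent to $|Y|^2+|\nabla_\tau Y|^2$, and every solution is bounded.

\subsection{Below the threshold}

Suppose that $k_c>0$, and let $k(\theta)$ be the largest eigenvalue of $h(\theta)$. If $m_2>0$, it is simple at $\theta=0$. If $m_2=0$, then $n_2=0$, and (\ref{curve}) at $\theta=0$ gives
\begin{equation}
\prod_i(\lambda^2-\kappa^2J_i^2)=\lambda^2\big[\lambda^2(\lambda^2+m_1^2)-\kappa^2\mu^2(\lambda^2+n_1^2)\big].
\end{equation}
The roots in $\lambda^2$ are non negative, so $n_1=0$. Then $L_\sigma$ has rank two for all real $\theta$, and $k(\theta)$ has constant multiplicity four. In both cases $k(\theta)$ and its spectral projector are analytic near $\theta=0$, and $h$ acts as a scalar on the range of the projector. By (\ref{curve}), $k(\theta)$ is even in $\theta$ and independent of $\tau$.

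A unit vector $\Xi_0$ in the top eigenspace of $h(0)$ is the wedge product of two orthonormal eigenvectors of $ij_\sigma$, with eigenvalues $m_1$ and $m_2$. Using $j_\sigma^{(2)}=\bx\wedge j_\sigma\bx$, we find
\begin{equation}
\big\langle\Xi_0,\,i[j_\sigma^{(2)},\Xi_0]\big\rangle=m_1b_1^2+m_2b_2^2=\bx\cdot\sqrt{-j_\sigma^2}\;\bx\equiv\Gamma(\tau)\ge0,\label{Gamma}
\end{equation}
where $b_i$ is the length of the projection of $\bx$ on the plane that $j_\sigma$ rotates at the rate $m_i$.

The function $\Gamma$ cannot vanish on a time interval. If it did, $j_\sigma^{(2)}$ would vanish there, and flatness would give $[j_\sigma^{(0)},j_\tau^{(2)}]=0$. Then $L_\sigma$ would have the eigenvalue $im_1\ne0$ for every $\theta$, whereas its spectrum at $\theta=i\beta$ is real. By compactness of $\Sigma$, there is a constant $\Gamma_0>0$ with
\begin{equation}
\int_\tau^{\tau+1}\Gamma\,d\tau'\ge\Gamma_0\qquad\text{for all }\tau.\label{avg}
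\end{equation}

Use $\Xi_0$ as a trial vector for $h(\theta)$ and $h(-\theta)$, and average. This gives $k(\theta)\ge k_c+(\cosh\theta-1)\Gamma(\tau)$ for every $\tau$, so $k''(0)>0$. For small real $\vartheta\neq0$, the values $k(i\vartheta)$ are then real and fill an interval $(k_c-\delta,k_c)$. After decreasing $\delta$, this interval contains no resonance.

Take $k=k(i\vartheta)$, and let $\Xi$ be the spectral projection of $\delta L_\sigma(i\vartheta)$ on the eigenvalue $k$. By Section 3.2 there is a physical solution with $\Xi(0)\ne0$, and again $\dot\Xi=-[L_\tau,\Xi]$. The only part of $L_\tau(i\vartheta)$ that is not anti-Hermitian is $i\sin\vartheta\,j_\sigma^{(2)}$. Moreover $\Xi/|\Xi|$ lies within $O(\vartheta)$ of the top eigenspace of $h(0)$, uniformly on $\Sigma$. Therefore
\begin{equation}
\frac{d}{d\tau}\log|\Xi|=-\vartheta\big(\Gamma(\tau)+O(\vartheta)\big).
\end{equation}
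For small $\vartheta<0$, the bound (\ref{avg}) shows that $|\Xi|$ grows exponentially. So does $|Y|+|\nabla_\tau Y|$, which bounds $|\Xi|$ up to a constant.

We have proved the following. \emph{All modes on the sphere with $|k|>k_c$ are bounded. Unless the geodesic on the sphere is one of the three single spin circles, $k_c>0$, and there is $\delta>0$ such that every $k$ with $k_c-\delta<|k|<k_c$ has an exponentially growing mode.}

Both $k_c$ and $\delta$ scale with $p^+$, so for large $p^+$ this interval contains an integer. Each of these waves therefore has no growing oscillator on the sphere at small $p^+$, and has one at every sufficiently large $p^+$.

\section{Closed string spectrum for helical geodesics}

We now specialize to geodesics with constant radial coordinates, which we call helical. Their mode equations have constant coefficients in the frame that rotates with the geodesic. The frequencies $\omega$ below refer to this frame, with modes proportional to $e^{ik\sigma-i\omega\tau}$.

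\subsection{The geodesics}

Introduce three angles by
\begin{equation}
\kappa r^2\sin^2\xi=\tan\alpha_2,\qquad \kappa r^2=\tan(\alpha_1+\alpha_2),\qquad \alpha_1+\alpha_2+\alpha_3=\beta .\label{angles}
\end{equation}
On the sphere all $\alpha_i\ge0$. The addition formula for the tangent turns (\ref{metric}) into
\begin{equation}
G_i=\frac{\tan\alpha_i}{\kappa},\qquad H=\frac{d\phi_1\wedge d\alpha_1\wedge d\alpha_2}{\kappa\cos^2\alpha_1}.
\end{equation}
A helical geodesic is a stationary point of $\kappa\sum J_i^2\cot\alpha_i$ at fixed $\sum\alpha_i$. Taking $J_i\ge0$, we get
\begin{equation}
J_i=\frac\nu\kappa\sin\alpha_i,\qquad \dot\phi_i=\Omega_i=\nu\cos\alpha_i,\qquad \mu^2=\frac{\nu^2}{2\kappa}\sum_i\sin2\alpha_i .\label{helical}
\end{equation}
For any spins, not all zero, the equation $\sum\arcsin(\kappa J_i/\nu)=\beta$ has a unique solution $\nu$ by monotonicity.

Let $e_1,e_2,e_3$ be the elementary symmetric functions of $T_i=\tan\alpha_i$, so that $e_1-e_3=\kappa(1-e_2)$. Define
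\begin{gather}
N=(e_1-e_3)(1-e_2),\qquad w^2=\frac{\nu^2}{1-e_2}=\frac{\nu^2\prod\cos\alpha_i}{\cos\beta},\nonumber\\
m^2=w^2-\nu^2,\qquad \tilde m^2=\frac{\nu^2e_3}{e_1-e_3}=\frac{c\kappa^2J_1J_2J_3}{\nu}.\label{params}
\end{gather}
Then $m^2-\tilde m^2=\nu^2(e_1e_2-e_3)/N$, and (\ref{helical}) gives
\begin{equation}
\hat\mu^2=\nu^2+2(m^2-\tilde m^2),\qquad 2m^2=\kappa^2\Big(\mu^2-\sum_iJ_i^2\Big).\label{mu}
\end{equation}

The same formulas describe helical geodesics in $AdS_5$, with their own constant $\nu_A$. There $\alpha_1,\alpha_2\le0$ and $\beta\le\alpha_3<\pi/2$, and $(J_1,J_2,J_3)$ is replaced by $(-S_1,-S_2,E)$. The null condition equates the two values of $\mu$. We derive the spectra with all relevant $\alpha_i\ne0$. The other cases follow by continuity of the geodesic and of the rotating frame.

\subsection{Bosonic spectrum}

Put $\Delta=\omega^2-k^2$, and let $\hat g$ be $\kappa$ times the radial part of the metric (\ref{metric}). The linearized equation for $\phi_i$ gives
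\begin{equation}
\delta\phi_i=-\frac{i\omega\,\Omega_iG_i'}{\Delta\,G_i}\,\delta\alpha_i,
\end{equation}
where the prime is $d/d\alpha_i$. We have $\frac12\Omega_i^2G_i''=\nu^2T_i/\kappa$ and $\Omega_i^2G_i'^2/G_i=\nu^2(T_i+T_i^{-1})/\kappa$. After substitution, the radial equations for $(\delta\alpha_1,\delta\alpha_2)$ have the matrix
\begin{equation}
\mathcal M=\Delta\,\hat g-\frac{\nu^2}{\Delta}\mathcal X\pm\frac{ik\nu}{\cos\alpha_1}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathcal X=\sum_i\Big(k^2T_i+\frac{\omega^2}{T_i}\Big)d\alpha_i^2,
\end{equation}
with $d\alpha_3=-d\alpha_1-d\alpha_2$. The determinant of the full system is proportional to $\Delta^3\det\mathcal M$. One factor of $\Delta$ belongs to the longitudinal mode. The transverse characteristic polynomial is therefore
\begin{equation}
\mathcal B=\Delta^4-\nu^2\Delta^2\tr_{\hat g}\mathcal X+\frac{\nu^4\det\mathcal X-\nu^2k^2\Delta^2(1+T_1^2)}{\det\hat g}.
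\end{equation}
With the traces computed in the Appendix, \emph{the bosonic frequencies are the roots of}
\begin{align}
\mathcal B={}&\Delta^4-4\Delta^2\big[(2w^2-m^2+\tilde m^2)\,\omega^2+(m^2+\tilde m^2)\,k^2\big]\nonumber\\
&+\frac{16\nu^4}{N}\big[e_1\omega^4+(e_1e_2-3e_3)\,\omega^2k^2+e_2e_3k^4\big].\label{B}
\end{align}
This is a quartic in $\omega^2$. The derivation is algebraic, so it holds in both factors, each with its own parameters.

The polynomial is symmetric in the three spins, although the metric is not. It coincides with eq.~(2.27) of \cite{FT}, if the winding number of the circular string is set to $m$ and its angle to $\cos^2\gamma_0=\tilde m^2/m^2$.

\subsection{Fermionic spectrum}

Let $S_1=S_2=0$, so that $E=\mu$. Choose $g=e^{\tau\Omega}g_0$, where $\Omega=\sum\Omega_iH_i+EH_0$ and $H_0$ generates shifts of $t$. Then $L_+$ and $L_-$ are constant and commute. In $AdS_5$ they equal $\hat\mu z^{\pm1}H_0$. By Section 3, the frequencies are found from the joint eigenvalues
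\begin{equation}
\ad L_\pm=i\omega_\pm,\qquad \omega_\pm=\omega\mp k .
\end{equation}

On the sphere, consider the symmetric matrix $K=L_+L_-$ in the vector representation. Its term linear in $z$ is $j_+^{(2)}j_-^{(0)}$. This matrix annihilates $\bx$ and has its image along $\bx$, so by symmetry it vanishes. The term in $z^{-1}$ vanishes similarly. Hence $K$ is real and independent of $z$.

At $z=e^{i\beta}$, (\ref{special}) shows that $L_\pm$ are simultaneously triangular. Their diagonal parts are $\sum(\Omega_i+i\kappa r_i\pm i\kappa J_i)H_i$, where the real numbers $r_i$ are the Cartan components of $\Ad_gA_\sigma^{(2)}$. The eigenvalues of $K$ are then $-(\Omega_i+i\kappa r_i)^2-\kappa^2J_i^2$. They must be real and $\Omega_i\ne0$, so $r_i=0$. By (\ref{helical}) they all equal $-\nu^2$, and thus
\begin{equation}
L_+L_-=-\nu^2 .
\end{equation}

We may therefore write the joint eigenvalues of $(L_+,L_-)$ as $\pm i\nu(v_i,v_i^{-1})$, with $v_i=e^{i\alpha_i}$ at $z=e^{i\beta}$. The Pfaffian of $L_+$ is proportional to $z$, and $-\frac12\tr L_\pm^2-\hat\mu^2z^{\pm2}$ are real constants. Evaluating them at $z=e^{i\beta}$ gives
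\begin{gather}
v_1v_2v_3=z,\qquad \nu^2\sum_iv_i^{\pm2}=\hat\mu^2z^{\pm2}+C,\label{vs}\\
C=\nu^2\sum_i\cos2\alpha_i-\hat\mu^2\cos2\beta=4w^2-\nu^2-\hat\mu^2 .\nonumber
\end{gather}
The last equality uses (\ref{helical}) and $\cos\beta+\sum\cos(\beta-2\alpha_i)=4\prod\cos\alpha_i$.

On a chiral spinor the eigenvalues of $L_\pm$ are $\frac i2a_\pm$, where $a_\pm=\nu\sum v_i^{\pm1}$ and the signs of the $v_i$ may be flipped in pairs. By (\ref{vs}),
\begin{equation}
a_\pm^2-2\nu z^{\pm1}a_\mp=\hat\mu^2z^{\pm2}+C.\label{spinor}
\end{equation}
Conversely, every solution of (\ref{spinor}) is such an eigenvalue. Indeed, the roots of $v^3-a_+v^2/\nu+za_-v/\nu-z$ then obey (\ref{vs}), which fixes them up to order and pairs of signs.

The odd part of $\mathfrak g$ is $(\mathbf4,\bar{\mathbf4})\oplus(\bar{\mathbf4},\mathbf4)$. Up to an overall sign, its eigenvalues are $2\omega_\pm=a_\pm-\varepsilon\hat\mu z^{\pm1}$ with $\varepsilon=\pm1$, each taken twice. On inserting this in (\ref{spinor}), the terms in $z^{\pm2}$ cancel:
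\begin{equation}
z^{\pm1}(\varepsilon\hat\mu\,\omega_\pm-\nu\,\omega_\mp)=w^2-\mu_{-\varepsilon}^2-\omega_\pm^2,\qquad \mu_\varepsilon=\tfrac12(\hat\mu+\varepsilon\nu).
\end{equation}
The product of these two equations is
\begin{equation}
\Delta^2-2(w^2+\mu_{-\varepsilon}^2)\Delta-4(w^2-\mu_\varepsilon^2)k^2+(w^2-\mu_{-\varepsilon}^2)^2=0.\label{Fpoly}
\end{equation}
At $k=0$ the eight roots are $\pm w\pm\mu_\varepsilon$. They are distinct, since (\ref{mu}) gives $0<\mu_-<\mu_+<w$. For generic $k$ they remain distinct, each determines a non zero finite $z$, and each occurs at least twice in $\mathcal C_k$. As $\dim\mathcal C_k=16$ in this sector, there are no others. The characteristic polynomial of the light cone equations is continuous in $k$, so the result extends to all $k$. Thus \emph{the eight fermionic frequencies are}
\begin{equation}
\omega^2=k^2+w^2+\mu_{-\varepsilon}^2\pm2\sqrt{w^2\mu_{-\varepsilon}^2+(w^2-\mu_\varepsilon^2)\,k^2},\qquad\varepsilon=\pm1,\label{F}
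\end{equation}
\emph{each with multiplicity two.}

Two checks are available. First, the bosonic eigenvalues are $\omega_\pm=\nu(v_1^{\pm1}+v_2^{\pm1})$. Eliminating $v_i$ and $z$ from (\ref{vs}) gives
\begin{equation}
\Delta\prod_\pm\big[(\Delta-2\nu^2)\omega_\pm-C\omega_\mp\big]-\prod_\pm\big(\hat\mu^2\omega_\pm^2-\nu^2\omega_\mp^2\big)=0,
\end{equation}
and the left side equals (\ref{B}), which was derived from the metric alone. Second, together with the four $AdS_5$ modes $\omega^2=k^2+\hat\mu^2$, the frequencies obey the mass sum rule
\begin{equation}
\sum_{\rm bosons}\omega^2=\sum_{\rm fermions}\omega^2=8k^2+8w^2+2(\hat\mu^2+\nu^2).
\end{equation}

\subsection{A note on the unstable band}

In a rotating orthonormal frame, the transverse equations of either factor read $\ddot Y+\mathcal G\dot Y+\mathcal U(k)Y=0$. Here $\mathcal G$ is real and antisymmetric, $\mathcal U=k^2+O(k)$ is Hermitian, and
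\begin{equation}
\det\mathcal U=\mathcal B|_{\omega=0}=k^4(k^2-4m^2)(k^2-4\tilde m^2).
\end{equation}
Beyond the largest real zero, $\mathcal U$ is positive. The conserved energy $|\dot Y|^2+Y^\dagger\mathcal UY$ then bounds all solutions. Where $\det\mathcal U<0$, the quartic (\ref{B}) has a negative root $\omega^2$, and there is a growing mode.

On the sphere $0\le\tilde m\le m$, so it remains to consider $0<k^2\le4\tilde m^2$. In this range the coefficient of $\omega^2$ in $\mathcal B$ is
\begin{align}
&4k^2\Big[k^2(3m^2+\tilde m^2-k^2)-2w^2k^2+\frac{4\nu^4}{N}(e_1e_2-3e_3)\Big]\nonumber\\
&\qquad\ge\frac{16\nu^4k^2}{N}(e_1e_2-5e_3)>0,
\end{align}
where we used $w^2\tilde m^2=\nu^4e_3/N$ and $e_1e_2\ge9e_3$. A monic quartic with four non negative roots cannot have a positive linear coefficient. So some $\omega^2$ is negative or complex, and again there is a growing mode.

In $AdS_5$ we have $T_1,T_2\le0$ and $T_3\ge|T_1|$. Hence $e_2\le0\le e_3$ and $m^2\le0\le\tilde m^2$, and the growing modes are those with $0<k^2<4\tilde m^2$. Combining the two factors, \emph{a helical wave has a growing mode with $k\ne0$ if and only if}
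\begin{equation}
k^2<\max\Big\{2\kappa^2\Big(\mu^2-\sum_iJ_i^2\Big),\ \frac{4c\kappa^2ES_1S_2}{\nu_A}\Big\}.\label{band}
\end{equation}
It is thus free of growing oscillators for all $p^+$ exactly when it carries one spin on the sphere and at most one in $AdS_5$.

For $S_1=S_2=0$, setting $k=1$ gives the criterion stated in the abstract. With two spins, for example, $E^2=J_1^2+J_2^2+2cJ_1J_2$, and the string is unstable when $4c\kappa^2J_1J_2>1$. Below the threshold, the oscillator part of the light cone Hamiltonian is $\sum_{k\ne0}\sum_a\omega_a(k)N_{k,a}$ up to a constant. The sum runs over the four $AdS_5$ frequencies and the positive roots of (\ref{B}) and (\ref{F}), subject to level matching.

\section{Summary and final remarks}

We have extended the pp wave limit of \cite{Roy} from one geodesic to all null geodesics that move on the sphere, and from the bosons to the full superstring. All these waves are type IIB solutions, and their non resonant modes are given by quadratures. The deformation amounts to a rescaling of the mass on the three single spin circles at the centre of $AdS_5$. Any other motion on the sphere produces an instability at large $p^+$, with the sharp threshold $m_1+m_2$. The reason is that the flat currents $j_\pm$ of a deformed geodesic are those of an extended string in the undeformed background, with $m_1$ and $m_2$ in the role of winding numbers.

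We have not treated geodesics with $\mu=0$, for which $\ad j_\pm^{(2)}$ is nilpotent. For non helical geodesics, Section 3 omits the zero modes and finitely many other resonant wave numbers, and the stability of the $AdS_5$ modes remains open. The fermionic frequencies were reduced to closed form only for $S_1=S_2=0$. Finally, the instability is a statement about the free string on the plane wave. Finding its end point requires the interactions beyond the pp wave limit.

\section*{Appendix: Traces in the radial metric}

Put $\chi=\alpha_1+\alpha_2$, and let $f_i,f_\chi,f_\beta$ be the values of $\sin\alpha\cos\alpha$ at $\alpha_i,\chi,\beta$. Substituting (\ref{angles}) in (\ref{metric}) gives
\begin{equation}
\hat g=\frac{f_\beta}{4f_\chi f_3}\,d\chi^2+\frac{f_\chi}{4f_1f_2}\Big(d\alpha_2-\frac{f_2}{f_\chi}\,d\chi\Big)^2,\qquad
\det\hat g=\frac{f_\beta}{16f_1f_2f_3}=\frac{N}{16e_3}.
\end{equation}
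For a form $\sum x_id\alpha_i^2$, the determinant is $x_1x_2+x_2x_3+x_3x_1$. In particular,
\begin{equation}
e_3\det\mathcal X=e_1\omega^4+(e_1e_2-3e_3)\,\omega^2k^2+e_2e_3k^4 .
\end{equation}
The trace of such a form is given by
\begin{equation}
\frac14\tr_{\hat g}\sum_ix_id\alpha_i^2=\frac{f_1f_2}{f_\chi}(x_1+x_2)+\frac{f_\chi f_3}{f_\beta}\Big[x_1\Big(1-\frac{f_2}{f_\chi}\Big)^2+x_2\frac{f_2^2}{f_\chi^2}+x_3\Big].
\end{equation}
Let $s=T_1+T_2$, $p=1-T_1T_2$, $U=1-2T_1T_2-T_2^2$ and $V=1+T_1^2$. Then $N=(s+pT_3)(p-sT_3)$, and
\begin{equation}
\frac{f_1f_2}{f_\chi}=\frac{T_1T_2}{sp},\qquad \frac{f_\chi f_3}{f_\beta}=\frac{spT_3}{N},\qquad \frac{f_2}{f_\chi}=\frac{T_2V}{sp},\qquad 1-\frac{f_2}{f_\chi}=\frac{T_1U}{sp}.
\end{equation}
Direct expansion shows that
\begin{align}
T_1U^2+T_2V^2&=s\,(p^2+T_1T_2s^2),\nonumber\\
T_1^3U^2+T_2^3V^2&=s\,(s^2+T_1T_2p^2-4T_1T_2\,pV).
\end{align}
Using $e_1-e_3=s+pT_3$, $e_2=T_1T_2+sT_3$ and $e_1e_2-e_3=s(e_2+T_3^2)$, we obtain
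\begin{align}
\frac N4\tr_{\hat g}\sum_iT_i^{-1}d\alpha_i^2&=2(e_1-e_3)-(e_1e_2-e_3),\nonumber\\
\frac N4\tr_{\hat g}\sum_iT_i\,d\alpha_i^2&=2e_2(e_1-e_3)-(e_1e_2-e_3)-4Ve_3 .
\end{align}
The last term cancels the contribution of $H$ to $\mathcal B$. In terms of (\ref{params}), the result is (\ref{B}).

\end{document}
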